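\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Virial coefficients in the sticky limit of hard-core fluids.\\
Universality through eighth order, divergence at the ninth.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The logarithmic Yukawa model of sticky hard spheres (SHS3) is known to have
the same second and third virial coefficients as Baxter's model (SHS1). We
determine exactly how far this agreement extends. For any attractive tail that
shrinks to contact at fixed stickiness, $B_2,\dots,B_8$ have finite limits
independent of the shape of the tail, whereas $B_9\to-\infty$. Likewise, the
partition function of $N$ spheres in a large box stays finite if and only if
$N\le8$. No choice of attractive tail can therefore remove the pathology of the
sticky limit.

The proof rests on a geometric theorem, obtained without numerical
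enumeration. In a cluster of at most eight equal spheres, rigid or floppy, the
contact constraints are independent unless seven spheres form a flat centred
hexagon. This single singularity turns out to be integrable.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Sticky hard spheres (SHS) are obtained by letting an attractive well outside a
hard core become infinitely deep and narrow. Baxter's model \cite{Baxter}
(SHS1) starts from a square well. A Yukawa version \cite{Brey} (SHS2) was shown
by Gazzillo and Giacometti \cite{GG03} to have a divergent second virial
coefficient. They replaced it by a logarithmic Yukawa tail (SHS3), and found
that the exact $B_2$ and $B_3$ of the new model are finite and equal to
Baxter's. They regarded SHS3 as well defined, and left a closer comparison with
SHS1 for future work. The two models were later found to share one approximate
solution of the Ornstein--Zernike equation \cite{GG04}. For SHS1, $B_4$ is also
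known \cite{Post}.

At high orders the situation is different. Stell \cite{Stell} showed that the
SHS1 partition function diverges for twelve spheres. Enumerations of rigid
clusters \cite{Arkus,HC16} then revealed a nine-sphere cluster whose contact
constraints are linearly dependent. Kallus and Holmes-Cerfon \cite{Kallus}
found that its weight grows as the inverse square root of the well width, both
for square wells and for wells with a harmonic minimum. Where the constraints
are independent, on the other hand, the limiting weight is locally finite and
does not depend on the shape of the well \cite{HGB}.

These results do not locate the first divergent coefficient. The enumerations
are computer searches restricted to \emph{rigid} clusters, and the exact results
on small packings \cite{Contact} concern the largest \emph{number} of contacts.
A virial coefficient, however, is an integral over all \emph{floppy} clusters as
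well, and one singular point in a continuous family of clusters can make it
infinite. Such singular points do occur, already for seven spheres. To our
knowledge they have not been classified, and it has not been proved for any
sticky model that all the coefficients below $B_9$ are finite.

We settle the question for a whole class of models. Take the diameter as the
unit of length, let $\theta$ be the step function, and write the Boltzmann
factor as
\begin{equation}
e^{-\beta\phi(r)}=\theta(r-1)\,[1+s(r)],
\end{equation}
where $s\ge0$ is bounded and vanishes for $r<1$. By a \emph{sticky limit} we
mean any sequence of such functions along which, for every $\delta>0$,
\begin{equation}
\int_1^\infty s\,dr\to\kappa\equiv\frac1{12\tau}\in(0,\infty),\qquad
\sup_{r\ge1+\delta}s+\int_{1+\delta}^\infty r^2s\,dr\to0 .
\label{sticky}
\end{equation}
No smoothness, monotonicity or scaling form is assumed. We define the width
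$\Delta$ by $\int_1^{1+\Delta}s\,dr=\frac12\int_1^\infty s\,dr$; it tends to
zero. The class contains
\begin{align}
s_{\rm SHS1}(r)&=\left[\frac{\kappa R}{R-1}-1\right]\theta(R-r),&&R\to1,\\
s_{\rm SHS3}(r)&=\kappa z\,e^{-z(r-1)}/r,&&z\to\infty,
\end{align}
where $\tau$ is identified with the $T^*$ of Ref.~\cite{GG03}.

\medskip\noindent
\textbf{Theorem 1.} \emph{In every sticky limit the following statements hold.}

\emph{(i) For $n\le8$, the virial coefficient $B_n$ and the configurational
integral $Z_n$ in a fixed cube converge to polynomials in $1/\tau$. These
polynomials are the same for all sticky limits.}

\emph{(ii) Eventually $B_9\le-c\,\Delta^{-1/2}$, with a constant $c>0$.
Moreover, $Z_N\to\infty$ for each $N\ge9$ in any sufficiently large cube.}
\medskip

Part (i) is the main result. Part (ii), which shows that it is sharp, takes its
cluster and exponent from Refs.~\cite{Arkus,Kallus}. What we add there is a
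proof for arbitrary tails and for the virial coefficient itself.

The geometric input is the following. A \emph{packing} is a set of centres
$\mathbf r_i\in\mathbb R^3$ with all $r_{ij}\ge1$, and two centres \emph{touch}
if $r_{ij}=1$. A \emph{self-stress} assigns numbers $\omega_{ij}=\omega_{ji}$ to
the touching pairs so that
\begin{equation}
\sum_j\omega_{ij}(\mathbf r_j-\mathbf r_i)=0\qquad\text{for every }i .
\label{eq}
\end{equation}
It is the same thing as a linear relation among the differentials of the
contact distances. A \emph{wheel} is a planar regular hexagon of unit side
together with its centre. Up to a factor it has exactly one self-stress, equal
to $+1$ on the rim and $-1$ on the spokes.

\medskip\noindent
\textbf{Theorem 2.} \emph{In a packing of at most eight spheres, every nonzero
self-stress is that of a wheel.}
\medskip

Section II reduces Theorem 1 to two statements about clusters. Theorem 2 is
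proved in Section III, and the sticky limit is taken in Section IV. Section V
discusses the consequences.

\section{CLUSTER REPRESENTATION}

We use physical clusters, in the manner of Hill \cite{Hill}, so that spheres
joined by a chain of adhesive bonds never overlap. For a connected graph $F$ on
$n$ labelled vertices, put $\mathbf r_1=0$ and
\begin{equation}
d\mu_F=\prod_{i<j}\theta(r_{ij}-1)\prod_{e\in F}s(r_e)\;
d\mathbf r_2\cdots d\mathbf r_n .
\end{equation}
Let $\mu_n$ be the sum of the $\mu_F$ over all such graphs, with $\mu_1$ a unit
mass.

Expand $\prod(1+s)$ in the $n$-body Boltzmann factor, and group the graphs by
their connected components $C_1,\dots,C_k$. Each term is a product of cluster
weights times $\prod_{i<j}(1+f_{ij})$, where $f_{ij}=-1$ if the clusters $C_i$
and $C_j$ overlap and $f_{ij}=0$ otherwise. Expanding this last product and
keeping the connected part gives Mayer's cluster integral $b_n$. Thus
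\begin{equation}
Z_n=\sum\int\Phi\prod_{i=1}^k d\mu_{|C_i|},\qquad
n!\,b_n=\sum\int\Psi\prod_{i=1}^k d\mu_{|C_i|},
\label{hill}
\end{equation}
where the sums run over the partitions $\{C_1,\dots,C_k\}$ of $\{1,\dots,n\}$.
Here $\Phi$ is the volume of the set of translations that put the clusters in
the cube without overlap. The function $\Psi$ is the sum of $\prod f_{ij}$ over
connected graphs on $k$ vertices, integrated over the translations of
$C_2,\dots,C_k$. For $k=1$, $\Psi=1$.

Neither $\Phi$ nor $\Psi$ depends on $s$. Both are bounded, because the
translations that make two clusters overlap fill a volume of at most
$4\pi n^2/3$. Both are continuous in the shapes of the clusters, by dominated
convergence. Finally, elimination of the activity gives the usual relation
\begin{equation}
B_n=-(n-1)\,b_n+P_n(b_2,\dots,b_{n-1}),
\label{Bb}
\end{equation}
with a fixed polynomial $P_n$.

Theorem 1 therefore follows from two statements.
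\begin{itemize}
\item[(A)] For $n\le8$, $\mu_F\to\kappa^{|F|}\nu_F$ against all bounded
continuous functions. Here $|F|$ is the number of edges, and $\nu_F$ is a finite
measure independent of the sticky limit chosen.
\item[(B)] The measure $\mu_9$ eventually gives mass at least $c\Delta^{-1/2}$
to a fixed bounded set.
\end{itemize}
Indeed, (A) gives part (i), and it also gives
$B_9=-(8/9!)\int d\mu_9+O(1)$, to which (B) applies. All terms of $Z_N$ are
nonnegative, so for $N\ge9$ it suffices to keep one nine-sphere cluster and
$N-9$ single spheres.

\section{SELF-STRESSES OF AT MOST EIGHT SPHERES}

Every self-stress is a linear combination of self-stresses with minimal
support. Eight points contain at most one wheel, since two wheels would share
at least four rim points. It is thus enough to show that a nonzero self-stress
$\omega$ of minimal support is that of a wheel.

Let $H$ be the graph formed by the pairs with $\omega_{ij}\ne0$. The words
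\emph{vertex}, \emph{edge}, \emph{neighbour}, \emph{adjacent} and \emph{degree}
refer to $H$. Adjacent vertices touch, but the converse need not hold.

The graph $H$ is connected, and remains so when one vertex, or two adjacent
vertices, are deleted. Otherwise, restrict $\omega$ to the edges meeting one of
the remaining components. Equation (\ref{eq}) can then fail only at the deleted
vertices. The residual forces have zero resultant and zero moment, so they
either vanish or can be cancelled by a stress on the edge joining the two
deleted vertices. This contradicts minimality.

\subsection{Elementary facts}

Two centres touching $v$ subtend at least $60^\circ$ at $v$. We also use the
following facts.

\begin{itemize}
\item[(a)] The points touching both $p$ and $q$ lie on a circle of radius
$(1-|p-q|^2/4)^{1/2}\le\sqrt3/2$. A plane through $p$ and $q$ contains at most
two of them. If two centres touch both $p$ and $q$, then $|p-q|\le\sqrt3$. In
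case of equality there is no third such centre, and the four points are
coplanar.

\item[(b)] Call two neighbours $p,q$ of $v$ a \emph{wide pair} at $v$ if
$\angle pvq\ge120^\circ$, so that $|p-q|\ge\sqrt3$. Any three neighbours
coplanar with $v$ contain a wide pair. By (a), if a plane contains $v$ and a
wide pair at $v$, no centre outside that plane touches both members of the pair.

\item[(c)] If $p,x,x',q$ is a path with $\angle pxx'\ge120^\circ$ and
$\angle xx'q\ge120^\circ$, then $|p-q|\ge2$. This follows by projecting on the
line $xx'$.

\item[(d)] By Eq.~(\ref{eq}), all degrees are at least two. A vertex of degree
two is the midpoint of its neighbours, and a vertex of degree three is coplanar
with its neighbours. A vertex lying in a plane cannot have exactly one
neighbour outside that plane.
\end{itemize}

\noindent\textbf{Lemma.} \emph{In Cartesian coordinates $(\xi,\eta,\zeta)$, let
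$u,u'=(0,0,\pm\frac12)$ and $a=(\sqrt3/2,0,0)$, and put $\xi_0=1/(2\sqrt3)$.
Consider points that touch $a$ and overlap neither $u$ nor $u'$.}

\emph{(1) Such a point has $\xi\ge\xi_0$, with equality if it touches both $u$
and $u'$.}

\emph{(2) If it has $\xi\le1-\xi_0$, then $|\eta|>0.66$.}

\emph{(3) Two such points that do not overlap, and lie in the same closed
half-space bounded by $\eta=0$, satisfy $\xi_1+\xi_2>1$.}

\medskip\noindent\emph{Proof.}
Touching $a$ means $\xi^2+\eta^2+\zeta^2=\sqrt3\,\xi+\frac14$. The absence of
overlap then reads $|\zeta|\le\sqrt3\,\xi-\frac12$, which gives (1). It also
gives $\eta^2\ge2\sqrt3\,\xi-4\xi^2$. This concave function exceeds $0.44$ at
$\xi_0$ and at $1-\xi_0$, whence (2).

For (3), suppose $\xi_1+\xi_2\le1$. Both $\xi_i$ then lie in $[\xi_0,1-\xi_0]$,
so $|\xi_1-\xi_2|<0.43$. Also $|\zeta_1|+|\zeta_2|\le\sqrt3-1<0.74$, and
$|\eta_1-\eta_2|<0.34$ by (2) and $|\eta_i|\le1$. The squared distance is below
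$0.85$, so the points overlap. $\square$

\subsection{Coplanar supports}

Suppose that all vertices lie in a plane. Edges cannot cross, since two of
their ends would overlap. By the connectivity properties above, the outer
boundary of $H$ is a simple polygon without chords.

A corner with interior angle below $180^\circ$ has degree at least three by (d).
Its angle is therefore at least $120^\circ$, and it has a neighbour inside the
polygon. The total turning is $360^\circ$, so there are at least six such
corners. Since some vertex is interior, the polygon has six or seven vertices.

If it has seven, the unique interior vertex is adjacent to exactly six of them,
which form a regular hexagon. The seventh then has degree two and is the
midpoint of two of these six. It thus coincides with the interior vertex, which
is absurd. If the polygon has six vertices, it is a regular hexagon. The only
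possible interior vertex is its centre, and $H$ is a wheel.

For the rest of this Section we assume that the vertices are \emph{not}
coplanar, and derive a contradiction.

\subsection{Vertices of degree two}

Suppose that such a vertex exists. Extend it to a maximal path
$a,v_1,\dots,v_{k-1},b$ whose inner vertices have degree two. This path is a
straight segment of length $k\ge2$. Let $A$ and $B$ be the sets of the other
neighbours of $a$ and of $b$; each has at least two elements. As they do not
overlap the path, the projections of $A$ and $B$ on its line are at least $k-1$
apart. If $k\ge3$, all eight vertices are accounted for and no edge joins $A$
to $B$. Then $v_1$ is a cut vertex, which is impossible.

So $k=2$, any edge from $A$ to $B$ is parallel to $ab$, and we may assume
$|A|=2$. By (d), some plane $\Pi$ contains $a,v_1,b$ and $A$. The neighbours of
$A$ in $B$ lie in $\Pi$ too, and at most one vertex is still unlisted. By (d)
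again, no member of $A$ has a neighbour outside $\Pi$.

Some vertex of $\Pi$ does have a neighbour outside $\Pi$, and hence at least
two. So $\Pi$ contains at most one vertex $x$ besides $a,v_1,b$ and $A$. The
edges leaving $\{a\}\cup A$ are $av_1$ and edges from $A$ to $x$. There is at
least one of the latter, since $v_1$ is not a cut vertex. The moments about $x$
of the forces on $\{a\}\cup A$ must balance, so $x$ lies on the line $ab$.

Since $x$ touches a member of $A$, it lies beyond $a$, and it is adjacent
neither to $b$ nor to any member of $B$. The set $B$ then consists of the two
vertices outside $\Pi$, and $v_1$ is a cut vertex after all. Hence all degrees
are at least three.

\subsection{Vertices of degree three}

Let $v$ have degree three, and let $\Pi$ be the plane of $v$ and its
neighbours. Let $a,b$ be a wide pair at $v$, and $m$ the third neighbour. Split
the vertices into three sets: the set $O$ of those outside $\Pi$, the set $T$ of
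those in $\Pi$ with a neighbour in $O$, and the remaining set $U$, which contains
$v$. By (d), each vertex of $T$ has at least two neighbours in $O$.

\subsubsection{Both $a$ and $b$ belong to $T$}

Suppose $a\in U$. Since $a$ is not adjacent to $b$, it has a neighbour in $\Pi$
different from $v,m,b$. Thus $2\le|O|\le3$. As there is no cut vertex,
$|T|\ge2$, and so $2\le|U|\le4$.

Any two vertices of $T$ now share a neighbour in $O$. Their distance is
therefore less than $2$, and by (b) they cannot be a wide pair at a vertex of
$U$. It follows that a vertex of $U$ has at most two neighbours in $T$, and at
least one in $U$. If it has just one neighbour in $U$, then it has two in $T$,
and one of these forms a wide pair with the neighbour in $U$. There are four
cases.

\emph{Case $|U|=2$.} The last remark applies to both vertices of $U$. By (c),
two vertices of $T$ are at distance at least $2$, a contradiction.

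\emph{Case $|U|=3$, with $U$ a triangle $x_1x_2x_3$.} Choose a neighbour
$p_i\in T$ of each $x_i$. The edge $x_ip_i$ divides the outer angle of
$300^\circ$ at $x_i$ into two parts, each in $[60^\circ,240^\circ]$. The six
parts add up to $900^\circ$. So the two parts $\gamma_1\ge\gamma_2$ adjoining
some side, say $x_1x_2$, have sum $S\in[300^\circ,480^\circ]$. One has
\[
|p_1-p_2|^2=3+2\cos S-4\cos\frac S2\,\cos\frac{\gamma_1-\gamma_2}2 .
\]
At fixed $S$ this is smallest for $\gamma_1=240^\circ$, where it equals
$4+2\sqrt3\sin(S-300^\circ)\ge4$. This is again a contradiction.

\emph{Case $|U|=3$, with $U$ a path $x_1x_2x_3$.} Each of $x_1,x_3$ has two
neighbours in $T$, and by (a) they share at most one. Hence $|O|=2$ and
$T=\{p,q,p'\}$, with $p,q$ adjacent to $x_1$ and $q,p'$ adjacent to $x_3$. The
rhombus $x_1x_2x_3q$ has an angle $\vartheta\in[60^\circ,120^\circ]$ at $x_1$
and at $x_3$. The angles $\gamma=\angle px_1q$ and $\gamma'=\angle p'x_3q$ lie in
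$[60^\circ,120^\circ)$.

The point $p$ is on the outer side of the line $x_1q$, for otherwise it would
overlap $x_2$ or coincide with $x_3$. Similarly, $p'$ is on the outer side of
$x_3q$. The angle from $qp$ to $qp'$, measured through the rhombus, is therefore
\[
360^\circ-\vartheta-\tfrac12(\gamma+\gamma')\in(120^\circ,240^\circ].
\]
So $p,q,p'$ are collinear or have circumradius at least $1$. But all three touch
both points of $O$, which contradicts (a).

\emph{Case $|U|=4$.} Now $T=\{p,q\}$ and $|O|=2$. Each vertex of $O$ has as its
neighbours exactly $p$, $q$ and the other vertex of $O$. By (d) these four points
form a planar rhombus, with $|p-q|=\sqrt3$. By (a), no point of $U$ touches both
$p$ and $q$. Each vertex of $U$ thus has at least two neighbours in $U$, and $U$
is a rhombus $x_1x_2x_3x_4$. Let $x_1x_3$ be a longest diagonal. Its ends have
neighbours in $T$, distinct by (a). Say $p$ is adjacent to $x_1$ and $q$ to $x_3$.

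If $x_2x_4$ is an edge, then $|x_1-x_3|=\sqrt3$, and the angles $px_1x_3$ and
$qx_3x_1$ are at least $90^\circ$. The equality $|p-q|=\sqrt3$ forces $p-x_1$ and
$q-x_3$ to be equal and perpendicular to $x_1x_3$. Then $x_2$ or $x_4$ touches
both $p$ and $q$, which was excluded.

If $x_2x_4$ is not an edge, then $x_2$ and $x_4$ also have distinct neighbours in
$T$. So $p$ and $q$ are apices of equilateral triangles on opposite sides of the
rhombus. Both triangles must point outwards to avoid overlap, and this gives
$|p-q|>\sqrt3$, a contradiction.

\medskip
Thus $a,b\in T$. By (b) they have no common neighbour in $O$. We have proved the
following, for \emph{every} vertex of degree three and every wide pair at it:

\begin{itemize}
\item[$(*)$] Besides the vertex and its neighbours there are exactly four
vertices, all outside its plane. Two are adjacent to the first member of the
wide pair and not to the second, and two to the second and not to the first.
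\end{itemize}

For $v$, call $c_1,c_2$ those adjacent to $a$, and $d_1,d_2$ those adjacent
to $b$.

\subsubsection{Exclusion of the remaining configuration}

We first show that $m$ is adjacent to $a$. If not, $a$ has exactly the neighbours
$v,c_1,c_2$, and $(*)$ applies to $a$. Since $b$ is adjacent to neither $c_i$, a
wide pair at $a$ consists of $v$ and some $c_i$. Since $d_1,d_2$ are not adjacent
to $v$, both are adjacent to this $c_i$. Then $b$ and $c_i$ have two common
neighbours, whereas $|b-c_i|\ge2$ by (c). This contradicts (a). In the same way,
$m$ is adjacent to $b$.

We can therefore use the coordinates of the Lemma, with $u=v$, $u'=m$, $b=-a$ and
$\Pi=\{\eta=0\}$. The Lemma applies to the $c_i$, and its mirror image to the
$d_j$. Clearly,
\begin{equation}
|\xi(c_i)|+|\xi(d_j)|\le1\qquad\text{for every edge }c_id_j .
\label{cd}
\end{equation}

Suppose that $c_1$ is adjacent to no $d_j$. Its neighbours are then $a,m,c_2$,
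which are coplanar with it, so that $c_2=a+c_1-m$. This gives $|c_2-m|=\sqrt3$
and $\xi(c_2)>1$, and leaves $c_2$ with degree two. By symmetry, each $c_i$ is
adjacent to some $d_j$, and each $d_j$ to some $c_i$. We may thus label them so
that $c_1d_1$ and $c_2d_2$ are edges.

By Eq.~(\ref{cd}) and parts (1) and (2) of the Lemma, all four points have
$|\eta|>0.66$, so no edge between them crosses $\Pi$. By Eq.~(\ref{cd}) we may also
assume $\xi(c_1)+\xi(c_2)\le1$, exchanging $a$ and $b$ if necessary. Part (3) then
puts $c_1,d_1$ on one side of $\Pi$ and $c_2,d_2$ on the other.

The neighbours of $c_1$ are now exactly $a,m,d_1$, and those of $d_1$ are
$b,m,c_1$. By (d), the plane of the triangle $mc_1d_1$ contains both $a$ and $b$.
It is therefore $\Pi$, although $c_1\notin\Pi$. Hence there is no vertex of degree
three.

\subsection{All degrees at least four}

Two nonadjacent vertices now have at least two common neighbours, so all
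distances are at most $\sqrt3$. We show that every edge $uu'$ of $H$ is an edge of
the convex hull of the vertices.

Use cylindrical coordinates $(\varrho,\varphi,\zeta)$, with $u,u'$ on the axis at
$\zeta=\pm\frac12$. Let $K$ be the graph obtained by deleting $u$ and $u'$. Its
vertices satisfy
\[
\varrho^2+(|\zeta|-\tfrac12)^2\ge1,\qquad \varrho^2+(|\zeta|+\tfrac12)^2\le3 .
\]
Hence $|\zeta|\le1$ and $\varrho\ge\sqrt3/2$. Along an edge of $K$ the azimuth thus
changes by at most
\[
\alpha=\arccos\tfrac13=70.52\ldots^\circ .
\]
Call a vertex \emph{equatorial} if it touches both $u$ and $u'$. Two equatorial
vertices differ in azimuth by at least $\alpha$. If two nonadjacent vertices of
$K$ have no common neighbour in $K$, then both are equatorial.

The graph $K$ has at most six vertices, and its degrees are at least two. It is
connected: otherwise it would consist of two triangles, and each would form with
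$u,u'$ five mutually touching spheres.

No cycle of $K$ winds around the axis. Since $5\alpha<360^\circ$, such a cycle would
have length six. Its opposite vertices would differ in azimuth by at least
$360^\circ-3\alpha>2\alpha$. All six vertices would then be equatorial, although
$6\alpha>360^\circ$.

We can therefore choose real values of $\varphi$ on $K$ that change by at most
$\alpha$ along each edge. Let the minimum, $0$, be attained at $a$, and the maximum,
$\varphi_*$, at $b$.

Suppose $\varphi_*\ge180^\circ$. Then $a$ and $b$ are not adjacent and have no
common neighbour in $K$, so both are equatorial. The other vertices of $K$ are two
neighbours $c_1,c_2$ of $a$, with $\varphi\in[0,\alpha]$, and two neighbours
$d_1,d_2$ of $b$, with $\varphi\in[\varphi_*-\alpha,\varphi_*]$. Rotate $b,d_1,d_2$
rigidly about the axis until $b$ has azimuth $180^\circ$. The azimuth difference
along an edge $c_id_j$ stays positive and does not increase, so the edge does not
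lengthen. We are now in the setting of the Lemma, with $b=-a$ and all four points
$c_i,d_j$ in $\eta\ge0$, and Eq.~(\ref{cd}) holds.

By part (3) of the Lemma, $\xi(c_1)+\xi(c_2)>1$ and $|\xi(d_1)|+|\xi(d_2)|>1$. There
cannot then be two disjoint edges of the form $c_id_j$. So one of the four points,
say $c_1$, lies on no such edge. Its neighbours are $a,c_2,u,u'$, and therefore
$\xi(c_1)=\xi_0$ and $\xi(c_2)>1-\xi_0$. By Eq.~(\ref{cd}), $c_2$ lies on no such
edge either. But then $\xi(c_2)=\xi_0$ for the same reason, a contradiction.

Hence $\varphi_*<180^\circ$. Some plane through $u$ and $u'$ has all other vertices
strictly on one side, so $uu'$ is an edge of the convex hull.

It remains to quote the classical theorem of Cauchy, Dehn and Alexandrov
\cite{Roth}: \emph{the edges of a three-dimensional convex polytope carry no
nonzero self-stress.} It gives $\omega=0$. This contradiction proves Theorem 2.

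\section{THE STICKY LIMIT}

Write $y_e=r_e-1$ for the gap of a pair $e$. By Eq.~(\ref{sticky}), $s(1+y)\,dy$
tends to a point mass $\kappa$ at $y=0$. Below, $c$ and $C$ denote positive
constants that do not vary along the limit.

We shall use the Morse lemma with parameters \cite{Hormander}. Suppose that a
smooth function is stationary at a point with respect to one group of variables,
with positive definite Hessian in them. Then these variables can locally be
replaced by new ones, $\psi$, so that the function becomes $|\psi|^2$ plus a smooth
function of the other variables.

\subsection{Up to eight spheres}

We prove statement (A). Let $\Sigma$ be the closed set of packings that contain a
wheel. Let $X$ be any packing and $G$ its set of touching pairs. In a small
neighbourhood $V$ of $X$, every factor $s(r_e)$ with $e\notin G$ tends to zero
uniformly.

\subsubsection{Regular packings}

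For $X\notin\Sigma$ the calculation is the usual one \cite{HGB}. By Theorem 2, the
gaps $y_e$, $e\in G$, can be completed to smooth coordinates $(y,q)$ on $V$, with
Jacobian $J$. If $\chi$ is continuous with compact support in $V$, and $F\subseteq G$,
then
\begin{equation}
\int\chi\,d\mu_F\;\to\;\kappa^{|F|}\int(\chi J)\big|_{y_e=0,\;e\in F}\;
\prod_{e\in G\setminus F}\theta(y_e)\,dy_e\;dq .
\label{reg}
\end{equation}
If $F\not\subseteq G$, the limit is zero. These formulas define a measure $\nu_F$
outside $\Sigma$, with no reference to the shape of $s$.

\subsubsection{Packings containing a wheel}

Let $X\in\Sigma$, and fix a rim edge $e_0$. The self-stress $\omega$ is unique up to
a factor, so the gaps $y_e$, $e\in G\setminus\{e_0\}$, are part of a coordinate
system $(y,q)$. At fixed $y$, the remaining gap $y_{e_0}$ differs by a constant from
$\sum_e\omega_ey_e$, which is stationary at $X$.

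Displace the rim spheres by amounts $h_1,\dots,h_6$ normal to the plane of the
wheel. The gaps of the wheel do not change to first order.

If there is an eighth sphere, it can follow this motion with its gaps also
unchanged to first order, because its contact directions are linearly independent.
To see this, note that three noncollinear points of a wheel either form a unit
triangle, or have circumradius $1$ and a circumcentre that belongs to the wheel. So
the eighth sphere has at most three contacts, and has three only as the apex of a
regular tetrahedron. Nor can it have two opposite contacts, since it would then
occupy the centre.

On these displacements the Hessian of $\sum_e\omega_ey_e$ is
\begin{equation}
\sum_{j=1}^6(h_{j+1}-h_j)^2-\sum_{j=1}^6h_j^2,\qquad h_7=h_1 .
\end{equation}
Its eigenvalues $1-2\cos(\pi k/3)$ are $-1,0,0,2,2,3$. In particular, it is positive
definite on a three-dimensional space. By the Morse lemma we may choose
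$q=(\psi,q')$, with $\psi\in\mathbb R^3$, so that
\[
y_{e_0}=g(y,q')+|\psi|^2 .
\]
At any point of $\Sigma\cap V$ the wheel consists of the same seven spheres, so
$dy_{e_0}$ is a combination of the other $dy_e$. Hence $\psi=0$ on $\Sigma\cap V$.

For every value of $g$,
\begin{equation}
\int_{|\psi|<\delta}s(1+g+|\psi|^2)\,d^3\psi
=2\pi\int_0^{\delta^2}\!\sqrt\lambda\;s(1+g+\lambda)\,d\lambda
\le2\pi\delta\int_1^\infty s\,dr .
\end{equation}
If $e_0\notin F$, this integral is replaced by $4\pi\delta^3/3$. Integrating over the
other coordinates, we obtain in both cases
\begin{equation}
\mu_F\big(V\cap\{|\psi|<\delta\}\big)\le C\delta .
\label{small}
\end{equation}
Thus $\mu_F(V)$ stays bounded, and no mass accumulates on the wheel.

\subsubsection{Long bonds}

The packings with $r_e\le2$ for all $e\in F$ form a compact set. Finitely many of the
neighbourhoods above cover it, so its $\mu_F$-mass stays bounded.

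To treat its complement, write $s=s'+s''$, where $s''$ is the part with $r>2$.
Consider a term of $\prod_{e\in F}(s'+s'')$ with at least one factor $s''$, and drop
the hard-core constraints between different components of the graph of $s'$ bonds.
Each component has bounded mass, as just shown. Choose $s''$ bonds that join the
components in a tree. Integration over relative translations gives a factor
$\int s''\,d\mathbf r$ for each of them, and each other $s''$ bond is at most
$\sup s''$. Both quantities tend to zero by Eq.~(\ref{sticky}).

The mass outside the compact set therefore vanishes in the limit. Inside it, the mass
near $\Sigma$ is uniformly small by Eq.~(\ref{small}), and elsewhere
Eq.~(\ref{reg}) applies through a partition of unity. So $\nu_F$ is finite and (A)
holds.

As a check, take the complete graph on four vertices. Equation (\ref{reg}) gives
$\nu_F$ the total mass $4\pi\cdot2\pi\cdot2\sqrt2$. By Eqs.~(\ref{hill}) and
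(\ref{Bb}), the coefficient of $\tau^{-6}$ in $B_4$ is then
$-2\sqrt2\,\pi^2/12^6\simeq-6.5127\times10^{-5}(\pi/6)^3$. This agrees with the SHS1
value \cite{Post,GG04}.

\subsection{Nine spheres}

We prove statement (B). The singular cluster $X_9$ of Refs.~\cite{Arkus,Kallus}
consists of the origin and the points
\begin{align*}
p_\pm&=\big(\tfrac{\sqrt3}2,\pm\tfrac12,0\big),&
q_\pm&=(0,\pm1,0),\\
a_\pm&=\big(\xi_0,\pm\tfrac12,\sqrt{2/3}\,\big),&
b_\pm&=\big(\xi_0,\pm\tfrac12,-\sqrt{2/3}\,\big).
\end{align*}
For each sign, these four points form with the origin a triangular bipyramid with nine
contacts. The only other contacts are the three parallel bars $p_+p_-$, $a_+a_-$ and
$b_+b_-$, whose gaps we call $y_p,y_a,y_b$. Let $F$ be this graph, which has 21 edges.

As coordinates near $X_9$ take the 18 gaps within the bipyramids, an overall rotation,
and the rotation vector $\boldsymbol\Omega$ of the $+$ bipyramid relative to the other.
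To first order, $\boldsymbol\Omega$ lengthens the bar located at $(\xi,\zeta)$ by
$\Omega_\zeta\xi-\Omega_\xi\zeta$. So $y_a,y_b$ can replace $\Omega_\xi,\Omega_\zeta$ as
coordinates, and $3y_a+3y_b-2y_p$ is stationary with respect to $\boldsymbol\Omega$.
Adding suitable multiples of the 18 other gaps, we obtain a function
\[
\Lambda=\sum_{e\in F}\omega_ey_e,\qquad\omega_a=\omega_b=3,\quad\omega_p=-2,
\]
which is stationary at $X_9$. In other words, $\omega$ is a self-stress.

All three bars are at distance $\sqrt3/2$ from the $\eta$ axis. A twist $\Omega_\eta$
lengthens each by $3\Omega_\eta^2/8+O(\Omega_\eta^4)$, so
$\partial^2\Lambda/\partial\Omega_\eta^2=3$ at $X_9$. Let $y'$ denote the 20 gaps other
than $y_p$. The Morse lemma replaces $\Omega_\eta$ by a scalar coordinate $\psi$ such that
$\Lambda=\Lambda_0(y')+\psi^2$, with $\Lambda_0=O(|y'|^2)$. Equivalently,
\[
\psi^2=D(y)\equiv\sum_e\omega_ey_e-\Lambda_0(y').
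\]
On the branch $\psi>0$ we change variable from $\psi$ to $y_p$. For a fixed small
neighbourhood $V$ of $X_9$ and small $\Delta$, this gives
\begin{equation}
\mu_F(V)\ge c\int_{y\in[0,\Delta]^{21},\;D(y)>0}D(y)^{-1/2}\prod_{e\in F}s(1+y_e)\,dy_e .
\label{nine}
\end{equation}
Here $D\le C\Delta$. It remains to show that the region $D>0$ carries a fixed fraction
of the weight, whatever the shape of $s$.

A slightly dilated copy of $X_9$ has all gaps equal, and still satisfies
Eq.~(\ref{eq}) with the same $\omega$. So $\Lambda$ is stationary there, $\psi=0$, and
\[
D(\lambda,\dots,\lambda)=0\qquad\text{for all small }\lambda .
\]
Number the edges so that $\omega_1\le\dots\le\omega_{21}$, and note that
$\omega_1<0<\omega_{21}$. Consider the region $0<y_1<\dots<y_{21}<\Delta$. Let $\lambda$ be
the gap of the last edge with $\omega_e<0$. Every term $\omega_e(y_e-\lambda)$ is then
nonnegative. Since $\nabla D=\omega+O(\Delta)$,
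\[
D(y)\ge\sum_e\omega_e(y_e-\lambda)-C\Delta\,(y_{21}-y_1)
\ge\big[\min(|\omega_1|,\omega_{21})-C\Delta\big](y_{21}-y_1)>0
\]
for small $\Delta$. By symmetry, this region carries a fraction $1/21!$ of the product
weight on $[0,\Delta]^{21}$, whose total tends to $(\kappa/2)^{21}$. Equation (\ref{nine})
thus gives $\mu_F(V)\ge c\Delta^{-1/2}$. This proves (B), and with it Theorem 1.

\section{CONCLUDING REMARKS}

The agreement between SHS3 and SHS1 found in Ref.~\cite{GG03} for $B_2$ and $B_3$
continues through $B_8$. In particular, the known $B_4$ of Baxter's model \cite{Post} is
exact for SHS3. Both models then fail at the same order, with
$B_9^{\rm SHS3}\le-c\,z^{1/2}$ and $B_9^{\rm SHS1}\le-c\,(R-1)^{-1/2}$. Replacing SHS2 by
SHS3 thus moves the first divergence from the second order to the ninth. For identical
spheres, no tail in the class (\ref{sticky}) can move it further.

The original Yukawa potential can be brought into this class as well. Take
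$s=\exp[Ke^{-z(r-1)}/r]-1$ and fix $K$ by $\int r^2s\,dr=\kappa$, instead of taking $K$
proportional to $z$ as in SHS2. The interval $1<r<1+1/z$ alone shows that $K=O(\ln z)$.
Equation (\ref{sticky}) follows, and Theorem 1 applies.

More generally, part (i) is an exact form of the extended law of corresponding states of
Noro and Frenkel \cite{Noro}. At vanishing range, $B_2$ determines the virial expansion of
the pressure through order $\rho^8$. Part (ii) shows that this form of the law cannot be
carried to the next order.

We have not evaluated the universal polynomials $B_5,\dots,B_8$, although
Eqs.~(\ref{hill}), (\ref{Bb}) and (\ref{reg}) express them as convergent integrals. For
$|B_9|$ we have only a lower bound. Deciding whether $\Delta^{-1/2}$ is its exact order
would require an extension of Theorem 2 to nine spheres.

\end{document}
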